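# Algebraic Stability of Multiparameter Persistence Modules via Random Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic stability theorem converts an interleaving of 1-D or zigzag persistence modules into a matching of their barcodes. For multiparameter modules, the best general bound in the literature loses a factor linear in the pointwise dimension $r$. We show that the loss is only polylogarithmic if the matching may be random. Given $\epsilon$-interleaved finite sums of convex interval modules, in any number of parameters, we find a random matching under which every bar moves by $O(\epsilon\log^3 r\log\log r)$ in expectation. This proves the generalized algebraic stability conjecture of Botnan and Lesnick in expectation, up to that factor. The theorem extends to summands that are not intervals, provided that none of them nearly splits. A second theorem treats intervals of arbitrary shape, after a small trimming. As applications, we obtain Wasserstein stability for multiparameter barcodes and a bicriteria approximation algorithm for the interleaving distance.

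## 1 Introduction

**Persistence Modules.** Fix a field $k$. An *$n$-parameter persistence module* is a functor from the poset $\mathbb R^n$ to $k$-vector spaces. Such modules arise as the homology of data filtered by several quantities at once. They are compared by the *interleaving distance* $d_I$, which is stable under perturbations of the data. A pointwise finite dimensional module is a direct sum of indecomposables, and the multiset $\mathcal B(M)$ of these summands is its *barcode*.

**Algebraic Stability.** For $n=1$, an $\epsilon$-interleaving yields a matching of barcodes that moves no bar by more than $\epsilon$ [11, 4]. In terms of the bottleneck distance $d_b$, this says that $d_b\le d_I$. It is the reason a barcode computed from noisy data can be trusted. Botnan and Lesnick [9] proved an analogue for zigzag and block decomposable modules. Bjerkevik [6] made their bound tight, and treated sums of rectangles, with constant $2n-1$.

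**Interval Decomposable Modules.** Botnan and Lesnick asked for a stability theorem covering all interval decomposable modules. They showed that an interval with a thin neck can make $d_b/d_I$ arbitrarily large [9, Example 9.1]. Thus one has to restrict the shapes or change the distance on barcodes. Taking the first route, they conjectured that $d_b\le c_n d_I$ when all intervals are convex [9, Conjecture 9.2].

**The Linear Barrier.** Bjerkevik [7] proved that $\epsilon$-interleaved modules of pointwise dimension at most $r$ have a common $2r\epsilon$-*refinement*: their summands can be cut, at scale $2r\epsilon$, into the same pieces. For sums of upsets, this gives $d_b=O(r)\,d_I$. But $r$ counts all the bars passing through a point, so it can grow with the size of the data even when every bar is simple. Bjerkevik conjectured that only the dimensions of the individual summands should matter. The survey [17] lists this among the main questions of the subject.

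### 1.1 Our Results: Stability with Polylogarithmic Loss

We take the second route. The bottleneck distance asks for one matching that is good for every bar. We ask for a probability distribution on matchings that is good for every bar in expectation:
$$d_{\mathbb E}(\mathcal B(M),\mathcal B(N))=\min_{\text{random }\sigma}\ \max_X\ \mathbb E\,d_I(X,\sigma X).$$
Here $X$ runs over the bars of both modules, and $\sigma X=0$ if $X$ is unmatched. This is a pseudometric, and it is the value of a linear program.

**Theorem.** *Let $M$ and $N$ have finite barcodes, with at most $r$ bars nonzero at any one point, where $r\geq 3$.*

1. *If every bar is a convex interval, an upset or a downset, then*
$$d_{\mathbb E}(\mathcal B(M),\mathcal B(N))\le C\log^3 r\,\log\log r\cdot d_I(M,N),$$
*where $C$ is an absolute constant.*
2. *Suppose that $k$ is algebraically closed, and that every bar has pointwise dimension at most $q$ and has no $K$-neck. Then the same bound holds with $C$ polynomial in $K$ and $q$.*
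3. *Suppose that $M$ and $N$ are interval decomposable and $\epsilon$-interleaved, with at most $g$ generators in all, where $g\ge3$. For $\eta>0$, let $\delta=C\epsilon\,\eta^{-1}\log^3g\log\log g$. Then the bars can be trimmed at random by at most $\delta$, to give modules $Q\oplus M'$ and $Q\oplus N'$ such that at every point $p$,*
$$\mathbb E\dim M'_p\le\eta\dim M_p,\qquad \mathbb E\dim N'_p\le\eta\dim N_p .$$

A module has a *$K$-neck* if, for some $t$, it is $t$-interleaved with a direct sum of two modules that are each farther than $Kt$ from zero. This is the defect in the example of Botnan and Lesnick. Part (2) says that, in expectation and up to the stated factors, it is the only obstruction to stability. Part (3) places no condition on shapes. None of the constants depends on $n$.

The theorem has deterministic consequences. In the setting of (1), one matching has polylogarithmic average cost. There is also a two-to-one correspondence of polylogarithmic cost for *every* bar; see Section 4.

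We do not settle the conjectures of [9] and [7] in their original, deterministic forms. Section 9 shows that removing our logarithms would settle the latter for upsets.

### 1.2 Related Work

Ali, Needham, Stefanou and Zhou [1] prove stability in the Hausdorff distance for classes including convex intervals and upsets. The Hausdorff distance ignores multiplicities, which are the main difficulty here. Nehme [14] shows that for upsets, the factor $2r-1$ between the bottleneck and pruning distances is sharp. We know of no earlier bound sublinear in $r$ for general convex intervals or upsets, even on average. Bauer and Scoccola [5] show that indecomposables are dense, so some hypothesis such as the one in (2) is unavoidable.

Our starting point is the argument of [6], which orders the bars so that an error matrix becomes triangular. We do not look for such an order. We delete a few bars to destroy all directed cycles, using Seymour's theorem on feedback vertex sets [15]. Bounding a rank by an acyclic subgraph is familiar from index coding [2]. The passage from worst-case to expected cost is modeled on Bartal's tree embeddings [3]. We glue local matchings with the random-order method of [10, 13].

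### 1.3 Outline

Section 2 fixes notation. Section 3 introduces local modules and states the two main theorems, and Section 4 gives applications. Section 5 contains the combinatorial core. Sections 6 and 7 prove the main theorems, and Section 8 shows that modules without necks are local. We close in Section 9 with the questions that remain.

## 2 Preliminaries

### 2.1 Interleavings

For $p\in\mathbb R^n$ and $t\in\mathbb R$, write $p+t$ for $p+(t,\dots,t)$, and let $X(t)_p=X_{p+t}$. A morphism $X\to Y(a)$ has *degree* $a$. We suppress shifts when composing, so degrees add. Let $\operatorname{End}_a(X)=\operatorname{Hom}(X,X(a))$.

The internal maps of $X$ define $\varphi^a\in\operatorname{End}_a(X)$ for $a\ge0$, and $\varphi^a$ commutes with every morphism. To *pad* a morphism is to multiply it by some $\varphi^a$. An *$\epsilon$-interleaving* is a pair of morphisms $f:M\to N(\epsilon)$ and $g:N\to M(\epsilon)$ with $gf=\varphi^{2\epsilon}$ and $fg=\varphi^{2\epsilon}$. The infimum of such $\epsilon$ is $d_I(M,N)$.

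The *height* of $X$ is $h(X)=d_I(X,0)$. Thus $\varphi^s\neq0$ for $s<2h(X)$, and $\varphi^s=0$ for $s>2h(X)$.

Throughout, $M$ and $N$ come with finite direct sum decompositions. We call the summands *bars*, whether or not they are intervals. We write $f_{YX}$ and $g_{XY}$ for the components of an interleaving. We fix $r\ge3$ such that at most $r$ bars of $M\oplus N$ are nonzero at any one point.

### 2.2 Random Matchings

A *matching* $\sigma$ between two finite sets is a bijection between subsets of them. For $X$ in either set, $\sigma X$ is its partner, or $0$ if it has none. A *random matching* is a probability distribution on matchings.

We define $d_{\mathbb E}$ as in Section 1.1. Allowing only deterministic matchings gives $d_b$. Composing independent random matchings gives the triangle inequality. If there are $\nu$ bars in all, then
$$d_{\mathbb E}\le d_b\le\nu\, d_{\mathbb E}\qquad\text{and}\qquad d_I\le d_b .$$

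**Remark 2.1 (Truncation).** Costs may be infinite. Suppose that for each finite $H$, some random matching satisfies $\mathbb E\min(c(X,\sigma X),H)\le\lambda$ for all $X$. These random matchings form nested nonempty compact sets. Any point of the intersection satisfies $\mathbb E\,c(X,\sigma X)\le\lambda$ for all $X$.

### 2.3 Regions and Depth

A *region* is a set $A\subset\mathbb R^n$ that contains $q$ whenever $p\le q\le p'$ with $p,p'\in A$. Its *components* are the classes of the equivalence relation generated by comparability in $A$. An *interval* is a region with one component. The module $I^A$ is $k$ on $A$ and zero elsewhere, with identity maps inside $A$. It is the direct sum of the modules of its components. We identify $A$ with $I^A$, and $\emptyset$ with $0$.

We view a morphism $u:I^A\to I^B$ as a scalar function on $A\cap B$. The naturality squares give the following three facts.

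- **(M1)** $u$ is constant on each component of $A\cap B$.
- **(M2)** Suppose $u_p\ne0$. If $q\le p$ and $q\in A$, then $q\in B$. If $q\ge p$ and $q\in B$, then $q\in A$.
- **(M3)** Let $W\subset A\cap B$. Suppose that for each $p\in W$, the set $W$ contains every $q\in A$ below $p$ and every $q\in B$ above $p$. Then the indicator function of $W$ is a morphism.

The *depth* of $p$ in $A$ is
$$\operatorname{dep}_A(p)=\sup\{t\ge0\mid p-t\in A,\ p+t\in A\},\qquad \sup\emptyset=0 .$$
This is the sup-norm distance from $p$ to the complement of $A$, and it is the landscape of $I^A$ in the sense of [16]. Its supremum is $h(A)$.

For $s\ge0$, the *erosion* $A_s=\{p\mid\operatorname{dep}_A(p)>s\}$ is an open region. The components of an open region are its topological components: each point has a cubical neighborhood in the region, and comparable points are joined by a segment in it.

A *$\delta$-trimming* of $A$ is a region $\tilde A$ with $A_\delta\subset\tilde A\subset A$. Trimming may cut an interval into several pieces. It is a small change, as for the erosion neighborhoods of [7].

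**Lemma 2.2.** *If $B$ is a $\delta$-trimming of $A$, then $d_I(A,B)\le3\delta$.*

*Proof.* Let $t>\delta$. If $p\pm t$ both lie in one of $A$ and $B$, then $p$ lies in the other. We use only this symmetric property. Put
$$W=\{p\mid p\in A,\ p+2t\in A,\ p+3t\in B\}.$$
Let $p\in W$, so that $p+t\in B$.

If $q\le p$ and $q\in A$, then in turn $q+2t\in A$, $q+t\in B$ and $q+3t\in B$. If $q\ge p$ and $q+3t\in B$, then in turn $q+t\in B$, $q+2t\in A$ and $q\in A$. In both cases $q\in W$. By (M3), $W$ defines a morphism $I^A\to I^B(3t)$.

Define $W'$ symmetrically. If $p$ and $p+6t$ lie in $A$, then $p\in W$ and $p+3t\in W'$. So one composite is $\varphi^{6t}$, and by symmetry so is the other. ∎

## 3 Local Modules and the Stability Theorems

The Krull–Schmidt theorem rests on the fact that an indecomposable has a local endomorphism ring. We need a quantitative form of this property.

**Definition 3.1.** Let $K\ge1$. A module $X$ is *$K$-local* if there are linear maps $\chi_X:\operatorname{End}_a(X)\to k$, for $0<a<h(X)/K$, with the following properties.

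1. $\chi_X(\varphi^a)=1$, and $\chi_X(uv)=\chi_X(u)\chi_X(v)$ whenever all three values are defined.
2. If $u\in\operatorname{End}_a(X)$ and $\chi_X(u)\ne0$, then some $v\in\operatorname{End}_{Ka}(X)$ satisfies $uv=vu=\varphi^{(K+1)a}$.

**Neckless Intervals.** Call an interval *neckless* if each of its erosions is connected or empty. The erosions of a convex interval are convex, and those of an upset or downset are upsets or downsets. So all these intervals are neckless.

**Proposition 3.2.** *A neckless interval module is $1$-local, over any field.*

*Proof.* Let $u\in\operatorname{End}_a(I^A)$, with $0<a<h(A)$. The set $A_{a/2}-a/2$ is a connected subset of $A\cap(A-a)$. By (M1), $u$ has a constant value $c$ on it. If $p$ and $p+2a$ lie in $A$, then $p+a/2$ lies in this set. Hence
$$\varphi^au=\varphi^{a/2}u\,\varphi^{a/2}=c\,\varphi^{2a}.$$
Since $\varphi^{2a}\ne0$, this equation determines $c$. It shows that $\chi(u)=c$ is linear and multiplicative. For (2), take $v=c^{-1}\varphi^a$. ∎

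**Modules Without Necks.** Let $K\ge1$. We say that $X$ has a *$K$-neck* if, for some $t>0$, it is $t$-interleaved with a module $Y\oplus Y'$ such that $h(Y)>Kt$ and $h(Y')>Kt$. The following is proved in Section 8.

**Proposition 3.3.** *Let $k$ be algebraically closed. If $X$ has pointwise dimension at most $q$ and has no $K$-neck, then $X$ is $6Kq^4$-local.*

**The Main Theorems.** Below, $\Lambda(r)=O(\log^2r\log\log r)$ is the function defined in Section 5.1.

**Theorem 3.4 (Stability in Expectation).** *If all bars of $M$ and $N$ are $K$-local, then*
$$d_{\mathbb E}(\mathcal B(M),\mathcal B(N))\le\Gamma\, d_I(M,N),\qquad \Gamma=6000\,K^6(1+\ln r)\Lambda(r).$$

Together with Propositions 3.2 and 3.3, this gives parts (1) and (2) of the theorem in the introduction.

**Theorem 3.5 (Stability for Arbitrary Intervals).** *Let $M$ and $N$ be $\epsilon$-interleaved and interval decomposable, and let $\delta>0$. Suppose that the erosions $X_\delta$ of the bars have at most $m$ components in all, where $1\le m<\infty$. Then there are random $\delta$-trimmings $\tilde X$ of the bars, and a random matching between the components arising from $M$ and those arising from $N$, such that:*

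1. *Matched components are equal as subsets of $\mathbb R^n$.*
2. *Every unmatched component of $\tilde X$ is a component of $X_\delta$.*
3. *Each component of $X_\delta$ lies in a matched component of $\tilde X$, except with probability at most $9(1+\ln m)\Lambda(r)\,\epsilon/\delta$.*

To deduce part (3) of the theorem in the introduction, let $Q$ be the sum of the matched components on either side. We need only check that $r$ and $m$ may be taken equal to the bound $g$ on the number of generators. This is clear for $r$. For $m$, each $p\in X_\delta$ lies above $x+t$ for some generator $x$ of $X$ and all $t$ slightly larger than $\delta$, and these points $x+t$ lie in $X_\delta$. So $X_\delta$ has at most one component per generator.

## 4 Applications of the Stability Theorem

In this section the bars are $K$-local, there are $\nu$ of them in all, and $d_I(M,N)\le\epsilon$ with $\epsilon>0$. The *cost* of a bar $X$ under a matching $\sigma$ is $d_I(X,\sigma X)$.

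### 4.1 Wasserstein and Two-to-One Stability

**Corollary 4.1.**

1. *For any weights $w_X\ge0$, some matching satisfies $\sum_Xw_X\,d_I(X,\sigma X)\le\Gamma\epsilon\sum_Xw_X$. In particular, the $1$-Wasserstein distance between the barcodes is at most $\nu\Gamma\epsilon$.*
2. *For each $\eta>0$, some matching gives all but $\eta\nu$ bars a cost of at most $\Gamma\epsilon/\eta$.*
3. *There is an at most two-to-one map from the bars of $M$ of height greater than $2\Gamma\epsilon$ to the bars of $N$, moving no bar by more than $2\Gamma\epsilon$. The same holds with $M$ and $N$ exchanged.*

*Proof.* Take the random matching of Theorem 3.4. Some outcome does at least as well as the mean, which gives (1). Markov's inequality then gives (2).

For (3), each bar in question is matched within $2\Gamma\epsilon$ with probability at least $1/2$. So any set $S$ of such bars has at least $|S|/2$ bars of $N$ within that distance. Apply Hall's theorem to two copies of $\mathcal B(N)$. ∎

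Part (1) applies to all additive vectorizations of barcodes. If $\Psi$ is a $1$-Lipschitz map from modules to a normed space, with $\Psi(0)=0$, then
$$\Big\|\sum_{A\in\mathcal B(M)}\Psi(A)-\sum_{B\in\mathcal B(N)}\Psi(B)\Big\|\le\nu\Gamma\epsilon .$$

### 4.2 Approximating the Interleaving Distance

Random matchings correspond to doubly substochastic matrices, and expected costs are linear in the matrix. So $d_{\mathbb E}$ is computed from the distances between bars by a linear program. For fixed $n$ and finitely presented intervals, those distances are computable in polynomial time [12]. In contrast, approximating $d_I$ within a factor less than $3$ is NP-hard already for sums of upsets in the plane [8].

**Corollary 4.2.** *Fix $n$. There is a polynomial time algorithm that takes $t,\eta>0$ and two finite barcodes of finitely presented neckless intervals, and does one of the following:*

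- *it correctly reports that $d_I(M,N)>\eta t/\Gamma$;*
- *it deletes at most $\eta\nu$ bars and finds a matching of the remaining bars with all costs at most $t$.*

*Proof.* Minimize the number of bars with cost greater than $t$. This is an assignment problem. If the minimum exceeds $\eta\nu$, the report is correct by Corollary 4.1 (2). Otherwise delete those bars. ∎

## 5 Two Combinatorial Tools

### 5.1 Matchings from Feedback Vertex Sets

A *fractional feedback vertex set* of a directed graph is a function $y\ge0$ on the vertices whose sum over every directed cycle is at least $1$. Seymour's theorem, combined with linear programming duality, says the following.

**Theorem 5.1 (Seymour [15]).** *There is a function $\gamma(r)=O(\log r\log\log r)$ with the following property. If a directed graph with at most $r$ vertices has a fractional feedback vertex set $y$, then some set of at most $\gamma(r)\sum_Xy_X$ vertices meets every directed cycle.*

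Put $\Lambda(r)=4(1+\gamma(r))(1+\ln r)$.

**Definition 5.2.** Let $\epsilon>0$. An *$\epsilon$-network* is a finite bipartite directed graph, with sides $\mathcal M$ and $\mathcal N$, together with costs in $[0,\infty]$. There is a cost $c(A,B)=c(B,A)$ for each $A\in\mathcal M$ and $B\in\mathcal N$, and a cost $c(X,0)$ for each vertex $X$. We require two axioms.

- **(A1)** If $A\in\mathcal M$ and $B\in\mathcal N$ lie on a directed cycle of length $\ell$, then $c(A,B)\le\ell\epsilon$.
- **(A2)** Let $S$ be the set of vertices $X$ on either one side with $c(X,0)>\epsilon$, and let $O$ be the other side. There are matrices $F\in k^{O\times S}$ and $G\in k^{S\times O}$ with $GF=\mathrm{Id}$, such that $F_{YX}\ne0$ only if $X\to Y$ is an edge, and $G_{XY}\ne0$ only if $Y\to X$ is an edge.

**Theorem 5.3.** *An $\epsilon$-network with at most $r$ vertices has a random matching $\sigma$ between its sides such that $\mathbb E\,c(X,\sigma X)\le\Lambda(r)\epsilon$ for every vertex $X$.*

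*Proof.* By Remark 2.1 and the minimax theorem, it suffices to prove the following. For any weights $w_X\ge0$ and any finite $H$, some matching satisfies
$$\sum_Xw_X\min(c(X,\sigma X),H)\le\Lambda(r)\epsilon\sum_Xw_X .$$
Minimizing the left side is an assignment problem. By linear programming duality, the minimum equals
$$D=\sum_{A\in\mathcal M}\psi(A)-\sum_{B\in\mathcal N}\psi(B)$$
for some real function $\psi$ satisfying
$$\psi(A)-\psi(B)\le(w_A+w_B)\,c(A,B),\qquad \psi(A)\le w_A\,c(A,0),\qquad -\psi(B)\le w_B\,c(B,0).\tag{5.1}$$
Here $0\cdot\infty=0$.

For $\tau>0$, let $S_\tau=\{A\in\mathcal M\mid\psi(A)>\tau\}$ and $T_\tau=\{B\in\mathcal N\mid\psi(B)>\tau\}$. Then $D$ is the sum of
$$D^+=\int_0^\infty\big(|S_\tau|-|T_\tau|\big)\,d\tau$$
and the analogous integral in which the sides are exchanged and $\psi$ is replaced by $-\psi$. The hypotheses are symmetric under this exchange. So it suffices to show that $D^+\le\frac12\Lambda(r)\epsilon\sum_Xw_X$.

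*A fractional feedback vertex set.* Fix $\tau>0$ that is not a value of $\psi$, and let $U=\mathcal N\setminus T_\tau$. For $X\in S_\tau\cup U$, put
$$x_X=\frac{\epsilon\,w_X}{|\psi(X)-\tau|},\qquad y_X=\begin{cases}\min(1,2x_X)&\text{if }x_X\ge1/r,\\0&\text{otherwise.}\end{cases}$$
Consider a directed cycle of length $\ell\le r$ in the subgraph induced on $S_\tau\cup U$. For any $A\in S_\tau$ and $B\in U$ on it, (5.1) and (A1) give
$$|\psi(A)-\tau|+|\psi(B)-\tau|=\psi(A)-\psi(B)\le(w_A+w_B)\,\ell\epsilon .$$
Hence $x_A\ge1/\ell$ or $x_B\ge1/\ell$. This holds for every such pair, so on at least one side, all $\ell/2$ vertices of the cycle have $x\ge1/\ell$. Each of these has $y\ge2/\ell$. Thus $y$ is a fractional feedback vertex set of the subgraph.

*Deleting vertices.* If $A\in S_\tau$ has $c(A,0)\le\epsilon$, then $y_A=1$ by (5.1). Let $W\subset S_\tau\cup U$ consist of these vertices together with a set given by Theorem 5.1. Then
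$$|W|\le(1+\gamma(r))\sum_Xy_X,$$
and the subgraph induced on $(S_\tau\cup U)\setminus W$ is acyclic.

Restrict the identity $GF=\mathrm{Id}$ of (A2) to the rows and columns in $S_\tau\setminus W$. Split the sum over the middle index to get $\mathrm{Id}=E+E'$. Here $E$ collects the terms indexed by $U\setminus W$, and $E'$ those indexed by $T_\tau\cup(U\cap W)$. By acyclicity, $E$ is nilpotent. So $E'$ is invertible, and
$$|S_\tau\setminus W|=\operatorname{rank}E'\le|T_\tau|+|U\cap W| .$$
Therefore $|S_\tau|-|T_\tau|\le|W|$.

*Integration.* A vertex $X$ belongs to $S_\tau\cup U$ only for $\tau$ on one side of $\psi(X)$. Its contribution to $\int\sum y\,d\tau$ is therefore at most
$$\epsilon w_X\int_0^r\min(1,2/z)\,dz\le2\epsilon w_X(1+\ln r).$$
Summing over $X$ gives the bound on $D^+$. ∎

### 5.2 Choosing Base Points Consistently

We will apply Theorem 5.3 near many base points, and must arrange that matched bars usually choose the same one. The next lemma is the standard analysis of the rounding scheme of [10, 13], with random margins.

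Let $\mathcal Z$ be a finite set in uniformly random order, and let $s$ be an independent uniform point of $[s_0,s_0+\Delta)$. Fix a function $a:\mathcal Z\to[0,\infty]$, and call $z$ a *candidate* if $a(z)>s_0$. Give each candidate a random *margin* $\mu_z\ge0$. The margins are independent of the order and of $s$.

The *winner* is the first $z$ with $a(z)>s$. It is *safe* if $a(z)>s+\mu_z$, and $a(z')\le s-\mu_z$ for every $z'$ before $z$.

**Lemma 5.4.** *Suppose that there are at most $m$ candidates, and that $\mathbb E\mu_z\le\mu$ for each. Then the probability that there is an unsafe winner is at most $2\mu(1+\ln m)/\Delta$.*

*Proof.* Call a candidate a *record* if its value exceeds that of every element before it. Only a record can win. If the candidates are listed by decreasing value, the $i$th is a record with probability at most $1/i$. So the expected number of records is at most $1+\ln m$.

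Fix the order and the margins. Let $z$ be a record, and let $a^-$ be the largest value before it, if any. If $z$ is an unsafe winner, then $s$ lies in $[a(z)-\mu_z,a(z))$ or in $[a^-,a^-+\mu_z)$. This has probability at most $2\mu_z/\Delta$. Sum over the records and take expectations. ∎

## 6 Proof of Theorem 3.4

### 6.1 Detecting Closeness by a Round Trip

**Lemma 6.1.** *Let $Z$ and $B$ be $K$-local. Let $u:Z\to B$ and $v:B\to Z$ be morphisms of nonnegative degrees with sum $t>0$. If $6K^2t<h(Z)$ and $\chi_Z(vu)\ne0$, then $d_I(Z,B)\le6K^2t$.*

*Proof.* Let $t'=(K+1)t$. Choose $w\in\operatorname{End}_{Kt}(Z)$ with $wvu=\varphi^{t'}$. Put $v'=wv$ and $e=uv'\in\operatorname{End}_{t'}(B)$. Then
$$v'u=\varphi^{t'},\qquad(\varphi^{t'}-e)u=0,\qquad e(\varphi^{t'}-e)=0 .$$
Since $\varphi_Z^{s+t'}=v'\varphi_B^su$ for all $s$, we have $h(B)\ge h(Z)-t'/2>5K^2t$. So $2t'<h(B)/K$, and $\chi_B(e)$ is $0$ or $1$.

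Suppose $\chi_B(e)=0$. Applying Definition 3.1 (2) to $\varphi^{t'}-e$ gives $\varphi^{(K+1)t'}u=0$, and hence $\varphi_Z^{(K+2)t'}=0$. This is impossible, because $(K+2)t'\le6K^2t<h(Z)$.

So $\chi_B(e)=1$. Applying Definition 3.1 (2) to $e$ gives $\varphi^{(K+1)t'}(\varphi^{t'}-e)=0$. Thus both composites of $u$ and $\varphi^{(K+1)t'}v'$ equal $\varphi^{(K+2)t'}$. After padding, these morphisms form a $(K+2)t'$-interleaving. ∎

### 6.2 The Network Around a Bar

Fix an $\epsilon$-interleaving $(f,g)$, with $\epsilon>0$. By Remark 2.1, we may fix a finite $H$ and work with the pseudometric $d=\min(d_I,H)$. For the rest of this section, $h(X)$ denotes $d(X,0)$. This is at most the true height, so Lemma 6.1 remains valid.

Put $L=200K^4$ and $\epsilon'=6K^2\epsilon$. For a bar $Z$ with $h(Z)>0$, put
$$\varrho_Z=\frac{h(Z)}{L},\qquad \varrho'_Z=25K^2\varrho_Z=\frac{h(Z)}{8K^2}.$$
Let $\mathcal V_Z$ be the set of bars $X$ with $d(X,Z)<\varrho'_Z$. There are at most $r$ of them. Indeed, some internal map $Z_{p-\varrho'_Z}\to Z_{p+\varrho'_Z}$ is nonzero, and it factors through each $X_p$. Define costs on $\mathcal V_Z$ by
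$$c_Z(A,B)=d(A,B),\qquad c_Z(X,0)=\max(0,\varrho_Z-d(X,Z)).$$

**Proposition 6.2.** *With suitable edges, $\mathcal V_Z$ is an $\epsilon'$-network whose sides are its bars from $M$ and its bars from $N$.*

*Proof.* Write $\varrho=\varrho_Z$ and $\varrho'=\varrho'_Z$. If $\epsilon>\varrho$, take no edges; both axioms are then vacuous. So assume that $\epsilon\le\varrho$.

For each $X\in\mathcal V_Z$, choose a $\varrho'$-interleaving $\alpha_X:Z\to X$, $\beta_X:X\to Z$. When $d(X,Z)<\varrho$, take it to be a padded $\varrho$-interleaving. For a morphism $u:X\to Y$ between these bars, of degree in $(0,2K\varrho']$, define the scalar
$$[u]=\chi_Z(\beta_Y\,u\,\alpha_X).$$
It is linear in $u$, and $[\varphi^b]=1$. Since $\alpha_Y\beta_Y=\varphi^{2\varrho'}$, we have $[vu]=[v][u]$ whenever $vu$ has degree at most $2K\varrho'$. All degrees occurring in this identity are at most $6K\varrho'<h(Z)/K$, so $\chi_Z$ is defined on them.

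Draw an edge $A\to B$ if $[f_{BA}]\ne0$, and an edge $B\to A$ if $[g_{AB}]\ne0$.

*Axiom (A1).* Let $A$ and $B$ lie on a cycle of length $\ell$, and put $b=\ell\epsilon$. If $b\ge\varrho'$, then $d(A,B)<2\varrho'\le\ell\epsilon'$.

Otherwise, let $w\in\operatorname{End}_b(A)$ be the composite around the cycle, so that $[w]\ne0$. We have $h(A)\ge\frac78h(Z)=7K^2\varrho'$, so $\chi_A(w)$ is defined. Put $w'=w-[w]\varphi^b$, so that $[w']=0$. If $\chi_A(w')$ were nonzero, we would have $vw'=\varphi^{(K+1)b}$ for some $v$, and then $1=[v][w']=0$. Hence $\chi_A(w)=[w]\ne0$. Now $w$ factors through $B$, and Lemma 6.1 gives $d(A,B)\le6K^2b=\ell\epsilon'$.

*Axiom (A2).* By symmetry, consider the side of $M$. Let $A$ and $A'$ be bars of $M$ in $\mathcal V_Z$ with $c_Z(\cdot,0)>\epsilon'$. Both are within $\varrho$ of $Z$. The sum $\sum_Bg_{A'B}f_{BA}$, over all bars $B$ of $N$, is $\varphi^{2\epsilon}$ if $A=A'$ and zero otherwise.

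Suppose that $[g_{A'B}f_{BA}]\ne0$. Removing the padding, we get a round trip $Z\to B\to Z$ of degree $2\varrho+2\epsilon\le4\varrho$ on which $\chi_Z$ is nonzero. Lemma 6.1 gives $d(B,Z)\le24K^2\varrho<\varrho'$. So only bars $B\in\mathcal V_Z$ contribute to the sum after applying $[\,\cdot\,]$. Thus $F=([f_{BA}])$ and $G=([g_{AB}])$ satisfy (A2). ∎

### 6.3 Gluing the Local Matchings

Write $\Lambda=\Lambda(r)$, and let $\mathcal Z$ be the set of bars of positive height. For each $Z\in\mathcal Z$, independently, take a random matching $\sigma_Z$ of $\mathcal V_Z$ as in Theorem 5.3. Independently of these, order $\mathcal Z$ at random and choose $s$ uniformly in $[0,1)$. For $A,Z\in\mathcal Z$, put
$$a_A(Z)=\max\big(0,\,1-d(A,Z)/\varrho_Z\big).$$
Since $a_A(A)=1$, the function $a_A$ has a winner, which we denote by $Z(A)$.

**The Matching.** Match $A$ with $B$ if $Z(A)=Z(B)=Z$ and $\sigma_ZA=B$. Each bar gets at most one partner. Bars of height zero stay unmatched, at no cost.

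Fix a bar $A\in\mathcal Z$, from either module. If $Z$ is a candidate for $a_A$, then $|h(A)-h(Z)|<h(Z)/L$. Hence
$$\frac{h(A)}{1+1/L}<h(Z)<2h(A),\tag{6.1}$$
and $d(A,Z)<h(A)/2$. As in Section 6.2, it follows that all candidates are nonzero at a common point. So there are at most $r$ of them. For each candidate $Z$, put
$$\lambda_Z=c_Z(A,\sigma_ZA),\qquad\mu_Z=\frac{2L\lambda_Z}{h(A)} .$$
We have $\mathbb E\lambda_Z\le\Lambda\epsilon'$.

**A Safe Winner Gives a Match.** Suppose that $Z=Z(A)$ is safe, so that $\mu_Z<a_A(Z)\le1$. If $\sigma_ZA$ were $0$, then $\lambda_Z=\varrho_Za_A(Z)$. By (6.1), this would give
$$\mu_Z=2a_A(Z)\,h(Z)/h(A)>a_A(Z),$$
a contradiction. So $B=\sigma_ZA$ is a bar, and $d(A,B)=\lambda_Z<h(A)/(2L)$.

By (6.1), applied to $A$ and to $B$, every candidate $Z'$ for $a_A$ or for $a_B$ has $h(Z')>h(A)/2$. For such $Z'$,
$$|a_A(Z')-a_B(Z')|\le\lambda_Z/\varrho_{Z'}\le\mu_Z .$$
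For all other $Z'$, both values are zero. Since $Z$ is safe for $a_A$, it is also the winner for $a_B$. So $A$ is matched with $B$.

**The Expected Cost.** By Lemma 5.4, $A$ is unmatched with probability at most $4L(1+\ln r)\Lambda\epsilon'/h(A)$, and in that case its cost is $h(A)$. When it is matched, its cost is $\lambda_{Z(A)}$. This variable has mean at most $\Lambda\epsilon'$, because $Z(A)$ is independent of the matchings $\sigma_Z$. Therefore
$$\mathbb E\,d(A,\sigma A)\le\Lambda\epsilon'+4L(1+\ln r)\Lambda\epsilon'\le6000K^6(1+\ln r)\Lambda\epsilon .$$
Remove the truncation by Remark 2.1, and let $\epsilon$ decrease to $d_I(M,N)$. This proves Theorem 3.4. ∎

## 7 Proof of Theorem 3.5

An interval with necks may need different partners for its different parts. We therefore build networks around points instead of bars. Fix an $\epsilon$-interleaving $(f,g)$. We may assume that $\epsilon>0$; the case $\epsilon=0$ follows from uniqueness of decompositions.

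### 7.1 Comparing Regions from a Base Point

For a region $A$ and points $p,q$, let
$$\operatorname{dep}_A(p,q)=\sup\{s\ge0\mid p\text{ and }q\text{ lie in one component of }A_s\},\qquad\sup\emptyset=0 .$$
Paths are compact, so for $s\ge0$ we have $\operatorname{dep}_A(p,q)>s$ exactly when $p$ and $q$ lie in one component of $A_s$. Put
$$\rho_p(A,B)=\sup_q|\operatorname{dep}_A(p,q)-\operatorname{dep}_B(p,q)|,$$
with $|\infty-\infty|=0$. Note that $\rho_p(A,\emptyset)=\operatorname{dep}_A(p)$.

**Lemma 7.1.** *Let $c\ge0$, and let $P$ be the component of $A_c$ containing $p$, or $\emptyset$ if there is none.*

1. *If $\rho_p(A,B)\le c$, then $P\subset B$.*
2. *If $P\subset B$, then $\operatorname{dep}_B\ge\operatorname{dep}_A-c$ on $P$, and $\operatorname{dep}_B(p,q)\ge\operatorname{dep}_A(p,q)-c$ for all $q$.*

*Proof.* For (1), each $q\in P$ has $\operatorname{dep}_A(p,q)>c$, and so $\operatorname{dep}_B(p,q)>0$.

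For (2), let $q\in P$. The open cube of radius $\operatorname{dep}_A(q)-c$ about $q$ lies in $A_c$. It is connected, so it lies in $P\subset B$. This gives the first inequality. It follows that for $s\ge0$, the component of $A_{s+c}$ containing $p$ lies in $B_s$. This gives the second. ∎

### 7.2 The Network at a Point

Let $\mathcal V_p$ be the set of bars containing $p$, with costs $\rho_p$. It has at most $r$ elements. For $X$ and $Y$ in $\mathcal V_p$ on opposite sides, draw an edge $X\to Y$ if the component $I^X\to I^Y(\epsilon)$ of $f$ or $g$ is nonzero somewhere on the line $\{p+t\mid t\in\mathbb R\}$.

**Proposition 7.2.** *$\mathcal V_p$ is an $\epsilon$-network.*

*Proof.* For (A2) on the side of $M$, take $F_{BA}=(f_{BA})_{p-\epsilon}$ and $G_{AB}=(g_{AB})_p$. The composite $g_pf_{p-\epsilon}$ is the internal map $M_{p-\epsilon}\to M_{p+\epsilon}$. It is the identity matrix on the bars in which $p$ has depth greater than $\epsilon$. The other side is symmetric.

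For (A1), let $b_X\le d_X$ be the endpoints, possibly infinite, of $\{t\mid p+t\in X\}$. Consider an edge $X\to Y$. By (M1), its morphism is nonzero at every $p+t\in X$ with $p+t+\epsilon\in Y$. By (M2),
$$b_Y\le b_X+\epsilon,\qquad d_Y\le d_X+\epsilon .$$

Now let $X_0\to X_1\to\dots\to X_\ell=X_0$ be a cycle. Put $A=X_0$, $B=X_j$ and $c=\ell\epsilon$. Let $P$ be the component of $A_c$ containing $p$. We claim that $P\subset B$.

We may assume that $P$ is nonempty, so that $b_A<-c$ and $d_A>c$. For $0\le i\le\ell$, we get
$$b_{X_i}\le b_A+i\epsilon<(i-j)\epsilon\le i\epsilon<d_A-(\ell-i)\epsilon\le d_{X_i}.$$
So $p+(i-j)\epsilon\in X_i$ for all $i$. Hence the composite $w:I^A\to I^A(c)$ around the cycle is nonzero at $p-j\epsilon$.

The set $P-j\epsilon$ is connected, contains that point, and lies in $A\cap(A-c)$. By (M1), $w$ is nonzero on all of it. Since $w$ factors through $I^B(j\epsilon)$, we conclude that $P\subset B$.

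Lemma 7.1 (2) now gives $\operatorname{dep}_B(p,\cdot)\ge\operatorname{dep}_A(p,\cdot)-c$. Starting the cycle at $B$ gives the inequality with $A$ and $B$ exchanged. So $\rho_p(A,B)\le\ell\epsilon$. ∎

### 7.3 The Trimmings

Let $\mathcal Z$ consist of one point from each component of each $X_\delta$, so that $|\mathcal Z|\le m$. For each $z\in\mathcal Z$, independently, take a random matching $\sigma_z$ of $\mathcal V_z$ as in Theorem 5.3. Independently of these, order $\mathcal Z$ at random and choose $s$ uniformly in $[\delta/3,2\delta/3)$.

The *root* of a component of $X_s$ is the first point of $\mathcal Z$ in it, if there is one. Let $A$ and $B$ be bars of $M$ and $N$. We *pair* a component $P$ of $A_s$ with a component $P'$ of $B_s$ if they have the same root $z$, and
$$\sigma_zA=B,\qquad\rho_z(A,B)\le\delta/3 .$$
Each component belongs to at most one pair. The *core* of the pair is the union of those components of $P\cap P'$ that meet $\mathcal Z$.

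Let $J\subset P$ be a component of $A_\delta$. By Lemma 7.1 with base point $z$ and $c=\delta/3$, we have $\operatorname{dep}_B>2\delta/3>s$ on $J$. So $J$ lies in a single component of $B_s$. If that component is $P'$, then $J$ lies in the core. If not, no point of $J$ is comparable with a point of the core. The same holds with $A$ and $B$ exchanged.

For each bar $X$, let $\tilde X$ be the union of $X_\delta$ and the cores of all pairs involving $X$. It is the disjoint union of these cores and of the components of $X_\delta$ that lie in no core. By the preceding paragraph, no two of these sets contain comparable points. So $\tilde X$ is a region, and it is a $\delta$-trimming of $X$.

Each component of a core is thus a component of both $\tilde A$ and $\tilde B$. Match these two copies. Statements (1) and (2) of the theorem hold by construction.

### 7.4 The Probability of Being Unmatched

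Fix a bar $A$, from either module, and a component $J$ of $A_\delta$. Choose $p\in J\cap\mathcal Z$. Apply Lemma 5.4 with
$$a(z)=\operatorname{dep}_A(p,z),\qquad\mu_z=\rho_z(A,\sigma_zA).$$
Every candidate lies in $A$, so $\mathbb E\mu_z\le\Lambda(r)\epsilon$. A winner $z$ exists because $a(p)>\delta$. It is the root of the component $P$ of $A_s$ containing $p$.

Suppose that $z$ is safe and that $\mu_z\le\delta/3$, and let $B=\sigma_zA$. From $\operatorname{dep}_A(z,p)>s+\mu_z$ we get $\operatorname{dep}_B(z,p)>s$. So $B$ is a bar, and $z$ and $p$ lie in one component $P'$ of $B_s$.

If a point $z'$ before $z$ were in $P'$, then $\operatorname{dep}_A(z,z')>s-\mu_z\ge0$. The points $p$, $z$ and $z'$ would then lie in one component of $A_{s-\mu_z}$. This would give $a(z')>s-\mu_z$, contradicting safety. So $z$ is the root of $P'$, and $P$ is paired with $P'$. Since $p\in P'$, the component $J$ lies in the core.

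By Lemma 5.4 and Markov's inequality, our two assumptions hold except with probability at most
$$\frac{6(1+\ln m)\Lambda(r)\epsilon}{\delta}+\frac{3\Lambda(r)\epsilon}{\delta}\le\frac{9(1+\ln m)\Lambda(r)\epsilon}{\delta}.$$
This proves statement (3). ∎

## 8 Modules Without Necks Are Local

We now prove Proposition 3.3. Let $k$ be algebraically closed, and let $X$ have pointwise dimension at most $q$ and no $K$-neck. We first show that an endomorphism of positive degree has essentially one eigenvalue. The construction is a single-morphism version of Bjerkevik's pruning [7].

**Lemma 8.1.** *For each $a>0$ and $u\in\operatorname{End}_a(X)$, there is $c\in k$ such that*
$$\varphi^{5Kqa}\,(u-c\varphi^a)^q=0.\tag{8.1}$$

*Proof.* For $x,x'\in X_p$, call $x'$ a *successor* of $x$ if $ux=\varphi^ax'$. Let $U^j_p$ be the space of elements that start a chain of $j$ successors. Let $V^j_p$ be the space of elements that end such a chain starting at $0$.

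The spaces $U^j_p$ decrease with $j$, and the spaces $V^j_p$ increase. Each sequence is constant once two consecutive terms agree, so both are constant from $j=q$ on. Put $U=U^q$ and $V=V^q$. These are submodules of $X$. Every element of $U$ has a successor in $U$, and every successor of an element of $V$ lies in $V$. Passing to a successor in $U$ therefore defines an endomorphism $\bar u$, of degree zero, of
$$Y=U/(U\cap V).$$

The image of $\varphi^{qa}$ lies in $U$, as the chain $x_i=u^i\varphi^{(q-i)a}y$ shows. Also $\varphi^{qa}V=0$. So $\varphi^{qa}$ induces a $qa$-interleaving $\alpha:X\to Y$, $\beta:Y\to X$. By construction, $u\beta=\varphi^a\beta\bar u$.

Decompose $Y=\bigoplus_{c\in k}Y_c$ into the generalized eigenspaces of $\bar u$. Since $X$ has no $K$-neck, there is a $c$ such that all other summands have height at most $Kqa$. Hence $\varphi^{3Kqa}(\bar u-c)^q=0$. It follows that
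$$\varphi^{3Kqa}(u-c\varphi^a)^q\beta=\varphi^{(3K+1)qa}\beta(\bar u-c)^q=0 .$$
Composing with $\alpha$ gives (8.1), since $3K+2\le5K$. ∎

*Proof of Proposition 3.3.* Let $0<H<h(X)$, and choose $p$ such that $X_{p-H}\to X_{p+H}$ is nonzero. For $s\in[0,H]$, the rank of $X_{p-s}\to X_{p+s}$ is nonincreasing and takes values in $\{1,\dots,q\}$. So it is constant on an interval $[s_1,s_2]$ of length $\Delta=H/q$.

For $x,y\in[s_1,s_2]$, the image $W_y$ of $X_{p-x}\to X_{p+y}$ is then independent of $x$. The internal maps identify all the spaces $W_y$ with one nonzero space $W$, of dimension at most $q$. An endomorphism $u$ of degree $b\le\Delta$ maps $W_y$ into $W_{y+b}$ whenever $y+b\le s_2$. So it induces an operator $\pi(u)$ on $W$. The map $\pi$ is linear, sends each $\varphi^b$ to the identity, and is multiplicative on products of total degree at most $\Delta$.

Put $a_0=H/(6Kq^4)$. Let $\mathcal A$ be the algebra generated by $\pi(\operatorname{End}_{a_0}(X))$. By padding, it contains $\pi(u)$ for every $u$ of degree at most $a_0$. It is spanned by products of $q^2$ generators, so each of its elements is $\pi(u)$ for some $u$ of degree $q^2a_0$. For such $u$, equation (8.1) has total degree
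$$(5Kq+q)\,q^2a_0\le\Delta .$$
Applying $\pi$ shows that every element of $\mathcal A$ has a single eigenvalue. So $\mathcal A$ has no idempotents other than $0$ and $1$. It is therefore local, and the eigenvalue is an algebra homomorphism $\mathcal A\to k$.

For $u$ of degree $a\le a_0$, any $c$ satisfying (8.1) is the eigenvalue of $\pi(u)$. So $c$ is unique, and $\chi_X(u)=c$ is linear and multiplicative. This definition does not involve $H$ or $p$. Letting $H$ increase to $h(X)$, we obtain Definition 3.1 (1) for all degrees below $h(X)/(6Kq^4)$.

Finally, suppose that $c\ne0$, and put $w=\varphi^a-c^{-1}u$. By (8.1), the morphism
$$v=c^{-1}\varphi^{5Kqa}\sum_{i=0}^{q-1}w^i\varphi^{(q-1-i)a}$$
satisfies $uv=vu=\varphi^{(5Kq+q)a}$. Its degree is less than $6Kq^4a$, so padding it gives Definition 3.1 (2). ∎

## 9 Discussion

**Removing the Logarithms.** One might hope that randomness allows a constant in place of $\Gamma$. For upsets, this would be no easier than the deterministic problem.

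**Proposition 9.1.** *Suppose that $d_{\mathbb E}\le c\,d_I$ for all finite sums of upset modules, in every number of parameters. Then $d_b\le2c\,d_I$ for all such modules.*

*Proof.* Let $M$ and $N$ be $\epsilon$-interleaved, with $\epsilon>0$. Their $j$-fold external tensor powers are $\epsilon$-interleaved modules over $\mathbb R^{jn}$. The bars of these powers are products of upsets, and the distance between two products is the largest distance between corresponding factors.

Let $S$ be a set of bars of $M$, and let $T$ be the set of bars of $N$ within $2c\epsilon$ of $S$. Upsets have infinite height. So the argument of Corollary 4.1 (3), applied to $S^j$, gives $|T|^j\ge|S|^j/2$. As $j$ is arbitrary, $|T|\ge|S|$. The same holds with $M$ and $N$ exchanged, and Hall's theorem gives the matching. ∎

We have not tried to optimize the exponent of the logarithm. The three factors of $\log r$ come from Seymour's theorem, the integration over $\tau$, and the choice of base points.

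**Arbitrary Summands.** Theorem 3.4 allows arbitrary summands without necks, and Theorem 3.5 allows intervals with necks. We do not know a common generalization. The proof of Theorem 3.5 uses that erosion cuts the necks of all intervals in a coordinated way: if two bars are close at a base point, their erosions there agree up to an additive change of scale. For summands of higher dimension, pruning cuts necks, but it changes scales by a multiplicative factor. An additive substitute for pruning would be a natural step toward stability in expectation for all modules whose summands have bounded pointwise dimension.
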